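\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\title{\bf Recurrence of Persistent Random Walks on Arbitrary Context Trees. Local Limit Theorem and Sharp Memory Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} We study the type problem for random walks on $\ZZ^d$ whose increments are produced by a variable length Markov chain with an arbitrary context tree. The transition probabilities are bounded below, and $v_n$ measures their dependence on the letters older than $n$. When $v_n=o(n^{-1/2})$ we prove a local limit theorem, uniform in the past. It is normalized by the covariance matrix $\Sigma_n$ of the walk, which need not be of order $n$. The walk is then recurrent if and only if its drift vanishes and $\sum_n(\det\Sigma_n)^{-1/2}=\infty$. In particular it is transient for $d\geq3$. The threshold is optimal: in every dimension we construct a recurrent walk with $v_n=O(n^{-1/2})$. In the plane, centered walks are recurrent when $v_n=o(n^{-1/2}/\log n)$, but some with $v_n=o(n^{-1/2})$ are transient. Couplings and an entropy bound replace the Fourier perturbation method.

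\medskip
\noindent{\bf Key words} Persistent random walks . Variable length Markov chains . $g$-measures . Local limit theorem . Recurrence criteria . Couplings

\medskip
\noindent{\bf Mathematics Subject Classification (2020)} 60G50 . 60G10 . 60F05 . 60K99 . 37A50

\tableofcontents

\section{Introduction}

Pólya's theorem states that the simple random walk
\begin{equation}\label{walk}
S_0=0,\qquad S_n=\sum_{k=1}^nX_k,
\end{equation}
is recurrent on $\ZZ$ and $\ZZ^2$, and transient on $\ZZ^d$ for $d\geq3$. We ask how much memory the increments may have before this fails.

Persistent Random Walks (PRWs), whose increments are driven by a Variable Length Markov Chain (VLMC), are a natural setting for the question. Their type has been studied for particular context trees. The double-infinite comb is treated in \cite{PRWI}. The quadruple-infinite comb, which contains the directionally reinforced walks of \cite{MMW,SW}, is treated by Cénac, de Loynes, Offret and Rousselle \cite{CLOR}. These authors raise the problem of a general context tree, and obtain a Fourier criterion for the skeleton of the walk under a spectral gap and a sector condition.

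Here the tree is arbitrary. We assume only that the transition probabilities are bounded below and depend weakly on the remote past, and we find the critical order of that dependence.

\subsection{The general model}

Let $\CA$ be a finite alphabet and $\CL=\CA^{-\mathbb N}$ the set of left-infinite words, called pasts. A probabilized context tree attaches a law $q_c$ on $\CA$ to each of its finite or infinite leaves $c$. Reading a past $x$ from right to left leads to a unique leaf $c$, and we put $q(a|x):=q_c(a)$. Every kernel $q$ arises in this way, from the tree whose leaves are all infinite. The model therefore covers all chains with complete connections on $\CA$, whose stationary laws are known as $g$-measures.

Under $\PP_x$ the letters $\xi_1,\xi_2,\dots$ are drawn according to
\begin{equation}
\PP_x(\xi_{n+1}=a\mid\CF_n)=q(a|U_n),\qquad U_n:=x\xi_1\cdots\xi_n,\qquad\CF_n:=\sigma(\xi_1,\dots,\xi_n).
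\end{equation}
The VLMC is $\{U_n\}_{n\geq0}$. Given $f:\CA\to\ZZ^d$, the PRW is \eqref{walk} with $X_n:=f(\xi_n)$. Write $x\sim_ny$ when two pasts share their last $n$ letters. The memory is measured by the non-increasing sequence of variations
\begin{equation}
v_n:=\sup\{|q(a|x)-q(a|y)|:a\in\CA,\ x\sim_ny\}.
\end{equation}
On the tree, $v_n$ is the largest discrepancy between two leaves descending from the same node of depth $n$.

\subsection{Overview of the article}

Section \ref{Results} contains three theorems. Theorem \ref{llt} is a local limit theorem under the condition $v_n=o(n^{-1/2})$. Theorem \ref{type} deduces a necessary and sufficient recurrence criterion. Theorem \ref{sharp} shows that $o$ cannot be replaced by $O$ in that criterion.

For exponentially decaying variations, the local limit theorem is classical and comes from a spectral gap \cite{GH,AD}. See \cite{DH} for non-stationary versions, \cite{Gou} for systems with a suitable renewal structure, and \cite{HP} for the application to recurrence. The ordinary central limit theorem is known for summable variations \cite{TK} and for some non-summable ones \cite{GT}. With the normalization $\sqrt n$ it implies planar recurrence \cite{Conze,Schmidt}, but it does not give transience. We know of no earlier local limit theorem or transience theorem for general kernels with non-summable variations.

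The condition $v_n=o(n^{-1/2})$ comes from the uniqueness problem. Johansson, Öberg and Pollicott \cite{JOP} proved that it forces a positive kernel to have a single stationary law. Their result is extended to small multiples of $n^{-1/2}$ in \cite{BCJO}, and the exponent $1/2$ is optimal for that problem \cite{BHS}. Their block coupling underlies our Lemma \ref{osc}.

The main new steps in the proof of Theorem \ref{llt} are a coupling that realizes a prescribed displacement exactly (Proposition \ref{coupling}) and an entropy bound for the walk conditioned on its endpoint (Lemma \ref{entropy}). The counterexample stores information in weak biases at many scales, as in \cite{BK,BHS}. It uses this information to run a hierarchy of feedback loops that confines the walk. Sections \ref{proofllt}, \ref{prooftype} and \ref{proofsharp} give the proofs of the three theorems.

\section{Recurrence and transience criteria}\label{Results}

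\begin{ass}\label{A}~
\begin{enumerate}
\item[\rm(A1)] There is $\gamma>0$ such that $q(a|x)\geq\gamma$ for all $a\in\CA$ and $x\in\CL$.
\item[\rm(A2)] The group $\Gamma$ generated by the differences $f(a)-f(b)$ has finite index $h$ in $\ZZ^d$.
\item[\rm(A3)] The variations satisfy $v_n=o(n^{-1/2})$.
\end{enumerate}
\end{ass}

Since $q$ is continuous, the VLMC has an invariant probability $\mu$. It is unique by \cite{JOP}. With $\PP_\mu:=\int\PP_x\,\mu(dx)$, set
\begin{equation}
m:=\EE_\mu X_1,\qquad\Sigma_n:=\operatorname{Cov}_\mu(S_n),\qquad H_n:=(\det\Sigma_n)^{-1/2},\qquad|z|_n:=|\Sigma_n^{-1/2}z|.
\end{equation}
The matrix $\Sigma_n$ is positive definite, because (A1) and (A2) make the conditional covariance of the last step positive definite. For any fixed letter $a$, the position $S_n$ lies in the coset $\Gamma_n:=nf(a)+\Gamma$.

\subsection{A local limit theorem}\label{secllt}

\begin{theo}[local limit theorem]\label{llt}
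Under Assumption \ref{A},
\begin{equation}
\lim_{n\to\infty}\ \sup_{x\in\CL}\ \sup_{z\in\Gamma_n}\left|\sqrt{\det\Sigma_n}\;\PP_x(S_n=z)-\frac{h}{(2\pi)^{d/2}}\,e^{-\frac12|z-nm|_n^2}\right|=0.
\end{equation}
Moreover, for every $\eta>0$ there is $C$ such that, as quadratic forms,
\begin{equation}\label{potter}
C^{-1}(n/k)^{1-\eta}\,\Sigma_k\leq\Sigma_n\leq C(n/k)^{1+\eta}\,\Sigma_k,\qquad1\leq k\leq n.
\end{equation}
\end{theo}

\subsection{A necessary and sufficient series criterion}\label{sectype}

\begin{theo}[series criterion]\label{type}
Suppose that Assumption \ref{A} holds, and let $x$ be any past. If
\begin{equation}\label{criterion}
m=0\qquad\mbox{and}\qquad\sum_{n\geq1}\frac1{\sqrt{\det\Sigma_n}}=\infty,
\end{equation}
then $\PP_x$-almost surely the walk visits every point of the group generated by $f(\CA)$ infinitely often. Otherwise $|S_n|\to\infty$, $\PP_x$-almost surely.
\end{theo}

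\begin{cor}[Pólya's theorem with infinite memory]\label{polya}
Under Assumption \ref{A}, the walk is transient if $d\geq3$. If $d=1$, it is recurrent if and only if $m=0$. The same holds for $d=2$ provided that
\begin{equation}\label{planar}
\sum_{k=1}^n\frac{v_k}{\sqrt k}=o(\log\log n),
\end{equation}
and in particular when $v_n=o(n^{-1/2}/\log n)$.
\end{cor}

\begin{rem}
The heavy-tailed combs of \cite{PRWI,CLOR} do not satisfy (A1). Our results complement those works and do not contain them.
\end{rem}

\subsection{Sharpness}\label{secsharp}

\begin{theo}[failure of Pólya's theorem]\label{sharp}~
\begin{enumerate}
\item For every $d\geq1$ there is a kernel on $\CA=\{-1,0,1\}^d$, with $f$ the identity, which satisfies (A1), (A2) and $v_n=O(n^{-1/2})$, and has the following property. Under every stationary law, $\EE\max_{t\leq n}|S_t|=O(n^{1/(d+2)})$ and the walk returns to the origin infinitely often almost surely.
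\item For every $a\in(0,1/2)$ there is a transient walk on $\ZZ^2$ which satisfies Assumption \ref{A}, with $m=0$ and $v_n=O(n^{-1/2}(\log n)^{-a})$.
\end{enumerate}
\end{theo}

\begin{rem}
For $d\geq3$ the threshold is therefore exactly of order $n^{-1/2}$. For $d=2$ the type is always decided by \eqref{criterion}, and the second point shows that the series can converge. We do not determine the power of $\log n$, between $-1$ and $-1/2$, at which this first becomes possible.
\end{rem}

\section{Proofs of Section \ref{secllt}}\label{proofllt}

Throughout, $c$ and $C$ are positive constants which may change from line to line. They, and all $o(\cdot)$ terms, are uniform in the pasts and in the unit vector $\theta$ introduced below. In a coupling, primes refer to the second chain.

\subsection{Forgetting the past}

If $x\sim_\ell y$, the density of $\PP_y$ with respect to $\PP_x$ on $\CF_n$ is
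\begin{equation}\label{density}
D_n=\prod_{t=1}^n(1+\zeta_t),\qquad\zeta_t:=\frac{q(\xi_t|y\xi_1\cdots\xi_{t-1})}{q(\xi_t|x\xi_1\cdots\xi_{t-1})}-1.
\end{equation}
Under $\PP_x$ the $\zeta_t$ are martingale differences bounded by $v_\ell/\gamma$. Hence $\EE_x(D_n-1)^2\leq\exp(nv_\ell^2/\gamma^2)-1$. With (A3) this has two consequences.

The first is the \emph{holding property}. For fixed $K$, two chains whose pasts share at least $n/K$ letters can be coupled so that their next $Kn$ letters coincide with probability $1-o(1)$ as $n\to\infty$.

For the second, put $\eps_j:=(\exp(2^jv_{2^j-1}^2/\gamma^2)-1)^{1/2}$, which tends to $0$. If $x\sim_{2^j-1}y$ and $G$ is $\CF_{2^j}$-measurable, then
\begin{equation}\label{chi}
|\EE_xG-\EE_yG|\leq\eps_j\|G\|_{L^2(\PP_x)}.
\end{equation}

For a bounded function $F$ on $\CL$, write $L^kF(x):=\EE_xF(U_k)$ and $\osc_jF:=\sup\{|F(x)-F(y)|:x\sim_{2^j-1}y\}$. Thus $\osc_0F$ is the full oscillation.

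\begin{lem}[oscillations]\label{osc}
Let $F_k$, $k\leq2^J$, be bounded functions on $\CL$ with $F_k=0$ for $k\leq0$. Suppose that $\osc_j(F_k-L^{2^j}F_{k-2^j})\leq r_j$ for all $k\leq2^J$ and $0\leq j\leq J$. Then, for every $\kappa>0$,
\[
\max_k\osc_0F_k\leq C_\kappa\sum_{j=0}^J2^{\kappa(J-j)}r_j.
\]
\end{lem}

\begin{proof}
Put $O_j:=\max_k\osc_jF_k$, so that $O_j\leq O_0$ and $O_J\leq r_J$. If $x\sim_{2^j-1}y$, a maximal coupling of the next $2^j$ letters fails with probability at most $\tau_j:=\min(\eps_j,1-\gamma^{2^j})$. When it succeeds, the new pasts share $2^{j+1}-1$ letters. Therefore $O_j\leq r_j+(1-\tau_j)O_{j+1}+\tau_jO_0$ for $j<J$, that is,
\[
O_0-O_{j+1}\leq\frac{O_0-O_j+r_j}{1-\tau_j}.
\]
By induction $O_0\leq\sum_{j\leq J}r_j\prod_{i=j}^{J-1}(1-\tau_i)^{-1}$. The claim follows since $\tau_i<1$ and $\tau_i\to0$.
\end{proof}

\subsection{The size of the fluctuations}

For a unit vector $\theta$, set
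\[
Y_k:=\theta\cdot(S_k-km),\qquad\sigma_k^2:=\EE_\mu Y_k^2=\theta\cdot\Sigma_k\theta,\qquad s_j:=\max_{k\leq2^j}\sup_x\|Y_k\|_{L^2(\PP_x)}.
\]
By (A1) and (A2), $c\leq s_j\leq C2^j$. Chebyshev's inequality and the Markov property give
\[
\tfrac34\,\PP_x\Big(\max_{k\leq2^j}|Y_k|\geq4s_j\Big)\leq\PP_x(|Y_{2^j}|\geq2s_j)\leq\tfrac14.
\]
The steps are bounded by $Cs_j$, so iterating yields $\PP_x(\max_{k\leq2^j}|Y_k|\geq Cis_j)\leq3^{-i}$ for $i\geq1$. In particular,
\begin{equation}\label{four}
\EE_xY_k^4\leq Cs_j^4\qquad(k\leq2^j).
\end{equation}

We first show that the memory cannot confine the walk. The symmetrization in the proof goes back to Mineka \cite{Mineka}.

\begin{lem}[polynomial growth]\label{growth}
There is $\alpha\in(0,1/4]$ such that $s_j\geq c2^{\alpha j}$ for all $j$ and $\theta$.
\end{lem}

\begin{proof}
Let $e\in\Gamma\setminus\{0\}$. Call an even integer $n$ \emph{$(e,p)$-good} if, for every $x$, two copies of $\PP_x$ can be coupled so that, with probability at least $p$, we have $S_n-S_n'=e$ and $U_n\sim_{n/2}U_n'$.

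Such a coupling can be symmetrized. Take a measure $\nu$ of mass $p$ on the successful pairs of words, whose marginals $\nu_1,\nu_2$ are dominated by $\PP_x$. Average $\nu$ with its transpose, and put $\PP_x-(\nu_1+\nu_2)/2$ on the diagonal. In the resulting coupling the last $n/2$ letters always agree. The difference $S_n-S_n'$ equals $e$ or $-e$ with probability $p/2$ each, and otherwise the two words are identical.

\smallskip\noindent{\bf Step 1.} Let $n$ be large and $(e,p)$-good, with $p\leq1/4$. Use the symmetrized coupling on at most eight consecutive blocks of length $n$, stopping after the first block in which the words differ. Then apply the holding property up to time $16n$. This shows that $16n$ is $(e,p')$-good, where
\[
p'=0.9\cdot\frac{1-(1-p)^8}2\geq\frac{3p}2.
\]
If $e=f(a)-f(b)\neq0$, then every even $n$ is $(e,\gamma^n)$-good. Iterating, we obtain arbitrarily large $(e,1/4)$-good integers.

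\smallskip\noindent{\bf Step 2.} Consider the lazy walk on $\ZZ$ whose steps equal $+1$ and $-1$ with probability $1/8$ each. Choose an even $K\geq16$ such that it hits $2$ within $K/2$ steps with probability at least $1/2$. We claim that if $n$ is large and $(e,1/4)$-good, then $Kn$ is $(2e,1/4)$-good.

On each block of length $n$, use the symmetrized coupling attached to the current past of the first chain. The two current pasts share $n/2$ letters. By the holding property, the second word can therefore be given its correct law by changing it with probability $o(1)$. Outside an event of probability $o(1)$, the difference $S-S'$ at the ends of the first $K/2$ blocks is $e$ times the lazy walk. Stop when it reaches $2e$, and hold until time $Kn$. The success probability is at least $1/2-o(1)$, which proves the claim.

\smallskip
For each $e=f(a)-f(b)\neq0$ we thus find $n_e$ such that $n=K^in_e$ is $(2^ie,1/4)$-good for all $i\geq0$. For such $n$,
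\[
2\|Y_n\|_{L^2(\PP_x)}\geq\|Y_n-Y_n'\|_{L^2}\geq2^{i-1}|\theta\cdot e|.
\]
By (A2), one of these finitely many $e$ satisfies $|\theta\cdot e|\geq c$. The lemma follows with $\alpha=1/\log_2K$.
\end{proof}

Set $\kappa:=\alpha/4$ and $\bar\eps_J:=\sum_{j\leq J}2^{-\kappa(J-j)}\eps_j$, so that $\bar\eps_J\to0$. The next statement is an analogue of Ibragimov's theorem on the variance of uniformly mixing sums \cite{Ibr}.

\begin{prop}[moments]\label{moments}
As $n\to\infty$, uniformly in $\theta$, $x$ and $k\leq n$,
\begin{equation}\label{mom}
\EE_xY_k=o(\sigma_n),\qquad\EE_xY_k^2=\Big(\frac kn+o(1)\Big)\sigma_n^2,\qquad\EE_xY_n^4\leq C\sigma_n^4.
\end{equation}
Furthermore \eqref{potter} holds, and
\begin{equation}\label{doubling}
\sigma_{2^{J+1}}^2=2\sigma_{2^J}^2\,(1+O(\bar\eps_J)).
\end{equation}
\end{prop}

\begin{proof}
Put $B_J:=\max_{k\leq2^J}\sup_x|\EE_xY_k|$ and $V_J:=\max_{k\leq2^J}\osc_0(x\mapsto\EE_xY_k^2)$.

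Apply Lemma \ref{osc} to $F_k(x)=\EE_xY_k$. Here $F_k-L^{2^j}F_{k-2^j}=\EE_xY_{k\wedge2^j}$, so \eqref{chi} allows $r_j=\eps_js_j$. Since $\int F_k\,d\mu=0$, the oscillation bounds the supremum, and
\[
B_J\leq C\sum_{j\leq J}2^{\kappa(J-j)}\eps_js_j.
\]
Next, the Markov property gives
\begin{equation}\label{add}
\EE_xY_{k+l}^2=\EE_xY_k^2+\EE_x[\EE_{U_k}Y_l^2]+2\EE_x[Y_k\,\EE_{U_k}Y_l].
\end{equation}
By \eqref{chi} and \eqref{four}, Lemma \ref{osc} applies to $F_k(x)=\EE_xY_k^2$ with $r_j=C\eps_js_j^2+4s_jB_J$.

Call $J$ a \emph{record} if $s_j\leq2^{-2\kappa(J-j)}s_J$ for all $j\leq J$. At a record, these two applications of the lemma give
\begin{equation}\label{BV}
B_J\leq C\bar\eps_Js_J,\qquad V_J\leq C\bar\eps_Js_J^2.
\end{equation}
Choose $x$ and $k\leq2^J$ attaining the supremum that defines $s_J$, and use \eqref{add} with $l=k$. We get
\[
s_{J+1}^2\geq2s_J^2-V_J-2s_JB_J\geq(2-C\bar\eps_J)s_J^2.
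\]
Hence there is $J_0$, independent of $\theta$, such that every record $J\geq J_0$ is followed by the record $J+1$.

By Lemma \ref{growth}, $2^{-2\kappa j}s_j\to\infty$ uniformly in $\theta$. So, for some $J_1$ independent of $\theta$, this sequence attains its maximum over $[0,J_1]$ after $J_0$. The maximizer is a record. Therefore every $J\geq J_1$ is a record, and \eqref{BV} holds for all $J\geq J_1$ and all $\theta$.

For $k,l\leq2^J$, relations \eqref{add} and \eqref{BV} now yield
\begin{equation}\label{almost}
|\sigma_{k+l}^2-\sigma_k^2-\sigma_l^2|+|\EE_xY_k^2-\sigma_k^2|\leq C\bar\eps_Js_J^2.
\end{equation}
On $[0,2^J]$ the function $k\mapsto\sigma_k^2/s_J^2$ is thus non-negative, additive up to $o(1)$, and has maximum $1+o(1)$. It is then non-decreasing up to $o(1)$. Its value is $1+o(1)$ at $2^J$, and $i2^{-r}+o(1)$ at $i2^{J-r}$ for fixed $r$. Consequently
\[
\sigma_k^2=(k2^{-J}+o(1))\,s_J^2\qquad\mbox{uniformly in }k\leq2^J.
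\]
Taking $2^{J-1}<n\leq2^J$, we deduce \eqref{mom} from \eqref{four}, \eqref{BV} and \eqref{almost}. Relation \eqref{doubling} is \eqref{almost} with $k=l=2^J$. Finally, \eqref{potter} follows by iterating \eqref{doubling}, since $\sigma_n$ is comparable to $\sigma_{2^J}$.
\end{proof}

\begin{cor}\label{clt}
Under $\PP_x$, the vector $\Sigma_n^{-1/2}(S_n-nm)$ converges in law to the standard Gaussian, uniformly in $x$. Also $\EE_x|S_n-nm|_n^2\leq C$.
\end{cor}

\begin{proof}
Fix $t\in\mathbb R$ and cut $\{1,\dots,n\}$ into $K$ blocks of almost equal lengths. By \eqref{mom}, the contribution of one block to $Y_n/\sigma_n$ has conditional characteristic function $1-t^2/(2K)+O(K^{-3/2})+o(1)$ at $t$, whatever the past of the block. Successive conditioning gives
\[
\EE_xe^{itY_n/\sigma_n}=\Big(1-\frac{t^2}{2K}\Big)^K+O(K^{-1/2})+o(1).
\]
Let $n\to\infty$ and then $K\to\infty$. Every linear form in $\Sigma_n^{-1/2}(S_n-nm)$ is a fixed multiple of $Y_n/\sigma_n$, for a direction $\theta$ depending on $n$. Both assertions therefore follow from the uniformity in $\theta$.
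\end{proof}

\subsection{An exact coupling}

\begin{prop}[coupling with a prescribed displacement]\label{coupling}
For every $\eta>0$ there is $\delta>0$ such that the following holds for all large $n$. For all pasts $x,y$ and all $u\in\Gamma$ with $|u|_n\leq\delta$, there is a coupling of $\PP_x$ and $\PP_y$ under which
\begin{equation}\label{success}
S_n-S_n'=u\qquad\mbox{and}\qquad U_n\sim_{\lceil n/2\rceil}U_n'
\end{equation}
with probability at least $1-3\eta$.
\end{prop}

\begin{proof}
Assume $\eta<1/3$. For a number $\delta\in(0,1]$ chosen below, let $b_n$ be the infimum, over all admissible $x,y,u$, of the best probability of \eqref{success}.

First, $b_n>0$ for large $n$. Indeed, \eqref{potter} gives $|u|\leq Cn^{2/3}$, so $u$ is a sum of at most $n/2$ differences $f(a)-f(b)$. Some pair of words therefore realizes \eqref{success}, and $b_n\geq\gamma^{2n}$. We now amplify this probability.

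\smallskip\noindent{\bf Step 1: steering.} Suppose that $n\leq n'\leq K'n$ with $K'$ fixed. For any two pasts and any $w\in\mathbb R^d$, there is a coupling of the next $n'$ letters such that
\begin{equation}\label{steer}
\PP\big(|S_{n'}-S_{n'}'-w|_n>\delta\big)\leq|w|_{n'}+o(1),
\end{equation}
uniformly in $w$. To see this, couple two standard Gaussian vectors so that their difference is $\Sigma_{n'}^{-1/2}w$, except with probability at most $|w|_{n'}$. By Corollary \ref{clt} and Strassen's coupling theorem, each normalized sum can be coupled with one of these vectors so that their distance is $o(1)$ in probability. The norms $|\cdot|_n$ and $|\cdot|_{n'}$ are comparable by \eqref{potter}, which gives \eqref{steer}.

\smallskip\noindent{\bf Step 2: repeated attempts.} Let $I:=\lceil1/\eta\rceil$, let $K$ be a large integer, and put $\Lambda:=4I(K+1)$. Take $N$ large, $n:=\lfloor N/\Lambda\rfloor$ and $u\in\Gamma$ with $|u|_N\leq\delta$. At any time, call $w:=u-(S-S')\in\Gamma$ the \emph{gap}. We couple the chains as follows.

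First steer during $\lfloor N/4\rfloor$ steps, aiming at $|w|_n\leq\delta$. Then make at most $I$ \emph{attempts}. An attempt uses $n$ steps and an optimal coupling for \eqref{success}, with the current pasts and with the current gap in place of $u$. Stop at the first success. After a failed attempt, steer during $Kn$ steps to restore $|w|_n\leq\delta$. If any steering misses its target, abort. The whole procedure lasts at most $N/2$ steps.

The first steering misses with probability at most $C\delta+o(1)$. After an attempt the gap satisfies $\EE|w|_n\leq C$, by Corollary \ref{clt}. Hence $\EE|w|_{Kn}\leq CK^{-1/3}$ by \eqref{potter}. These constants do not depend on $I$, $K$ or $\delta$. The probability of aborting is thus at most $C\delta+CIK^{-1/3}+o(1)$. Choose $\delta$ small and $K$ large, so that it is at most $\eta$ for large $N$.

Let $p$ be the probability that some attempt succeeds. Each of the $I$ attempts takes place with probability at least $1-p-\eta$, and then succeeds with conditional probability at least $b_n$. So $p\geq Ib_n(1-p-\eta)$. After a success the pasts share $n/2$ letters, and we hold until time $N$ with conditional probability $1-o(1)$. For large $N$ we obtain
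\[
b_N\geq\Phi\big(b_{\lfloor N/\Lambda\rfloor}\big),\qquad\Phi(b):=(1-2\eta)\frac{Ib}{1+Ib}.
\]
The map $\Phi$ is increasing and concave. Its iterates from any positive point converge to $1-2\eta-1/I\geq1-3\eta$. Since $b_n>0$ for large $n$, we get $\liminf b_N\geq1-3\eta$. Applying this with a smaller $\eta$ finishes the proof.
\end{proof}

\subsection{From couplings to point probabilities}

Errors that are small in total variation may still be much larger than the probability of a single point. The next lemma deals with this difficulty. Write
\[
p_n^x(z):=\PP_x(S_n=z),\qquad M_n:=\max_{1\leq k\leq n}\ \sup_{x,z}\frac{p_k^x(z)}{H_k}.
\]

\begin{lem}[entropy bound]\label{entropy}
Uniformly in $z$ and in $x\sim_{\lceil n/4\rceil}y$, we have $|p_n^x(z)-p_n^y(z)|=o(M_nH_n)$.
\end{lem}

\begin{proof}
By symmetry it suffices to bound $p-p_n^y(z)$, where $p:=p_n^x(z)>0$. Let $\mathbb Q:=\PP_x(\cdot\mid S_n=z)$ and $T:=M_nH_n/p\geq1$. The $\zeta_t$ in \eqref{density} are bounded by a number $w>0$ with $w\sqrt n=o(1)$. We use Jensen's inequality and the bound $\log(1+\zeta)\geq\zeta-\zeta^2$ for $|\zeta|\leq1/2$:
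\begin{equation}\label{jensen}
\frac{p_n^y(z)}p=\EE_{\mathbb Q}D_n\geq1+\EE_{\mathbb Q}\log D_n\geq1+\EE_{\mathbb Q}\sum_{t\leq n}\zeta_t-nw^2.
\end{equation}

For $2^j<n$, let $Z_j$ be the sum of the $\zeta_t$ with $t\geq1$ and $n-2^{j+1}<t\leq n-2^j$. It is $\CF_{n-2^j}$-measurable. By the Markov property and \eqref{potter}, the density of $\mathbb Q$ with respect to $\PP_x$ on this $\sigma$-field is at most
\[
M_nH_{2^j}/p\leq C(n/2^j)^d\,T.
\]
The Azuma--Hoeffding bound gives $\EE_x\exp(-Z_j/(w2^{j/2}))\leq e^{1/2}$. By Jensen's inequality again,
\[
-\frac{\EE_{\mathbb Q}Z_j}{w2^{j/2}}\leq\log\EE_{\mathbb Q}\exp\Big(-\frac{Z_j}{w2^{j/2}}\Big)\leq C+d\log\frac n{2^j}+\log T.
\]
Sum over $j$ and use $\zeta_n\geq-w$. This gives $\EE_{\mathbb Q}\sum_t\zeta_t\geq-Cw\sqrt n\,(1+\log T)$. Since $1+\log T\leq T$, inequality \eqref{jensen} yields $p-p_n^y(z)\leq o(1)\,pT=o(M_nH_n)$.
\end{proof}

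\begin{proof}[Proof of Theorem \ref{llt}]
We have already proved \eqref{potter}. Fix $\eta>0$ and put $n_1:=\lfloor n/2\rfloor$ and $n_2:=n-n_1$. Let $z,z'\in\Gamma_n$ satisfy $|z-z'|_n\leq\delta$. If $\delta\leq\eta$ is small enough, Proposition \ref{coupling} applies to the first $n_1$ letters of two copies of $\PP_x$, with $u=z-z'$. Then
\[
p_n^x(z)-p_n^x(z')=\EE\Big[p_{n_2}^{U_{n_1}}(z-S_{n_1})-p_{n_2}^{U_{n_1}'}(z'-S_{n_1}')\Big].
\]
When the coupling succeeds, the two spatial arguments coincide and Lemma \ref{entropy} applies. Otherwise we bound both terms by $M_nH_{n_2}\leq CM_nH_n$. For large $n$ it follows that
\begin{equation}\label{equi}
|p_n^x(z)-p_n^x(z')|\leq C\eta M_nH_n.
\end{equation}

The lattice $\Sigma_n^{-1/2}\Gamma$ has covolume $hH_n$, and $\|\Sigma_n^{-1/2}\|\to0$. So the set $E:=\{z'\in\Gamma_n:|z'-z|_n\leq\delta\}$ has $(1+o(1))\,\omega_\delta/(hH_n)$ points, where $\omega_\delta$ is the volume of a ball of radius $\delta$. Let $\varphi$ be the standard Gaussian density and $\tilde z:=\Sigma_n^{-1/2}(z-nm)$. Weak convergence to a Gaussian law is uniform over balls, so Corollary \ref{clt} gives
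\[
\PP_x(S_n\in E)=\omega_\delta\big(\varphi(\tilde z)+O(\delta)\big)+o(1).
\]
Averaging \eqref{equi} over $z'\in E$, we find, for all $n\geq n_0(\eta)$,
\begin{equation}\label{final}
\sup_x\sup_{z\in\Gamma_n}\left|\frac{p_n^x(z)}{H_n}-h\varphi(\tilde z)\right|\leq C\eta(1+M_n),
\end{equation}
with $C$ independent of $\eta$. First take $C\eta=1/2$. Then $M_n\leq\max(M_{n_0},\,h+1/2+M_n/2)$, so $M_n$ is bounded. Letting $\eta\to0$ in \eqref{final} completes the proof.
\end{proof}

\section{Proofs of Section \ref{sectype}}\label{prooftype}

\begin{proof}[Proof of Theorem \ref{type}]
By \eqref{mom} and \eqref{potter}, $\EE_x|S_n-nm|^4\leq Cn^{5/2}$. Hence $S_n/n\to m$ almost surely, and the walk is transient if $m\neq0$. Theorem \ref{llt} gives $p_n^x(z)\leq CH_n$. If $\sum H_n<\infty$, the Borel--Cantelli lemma then shows that $|S_n|\to\infty$.

Now assume \eqref{criterion}. We use the second moment argument of Kochen and Stone \cite{KS}. Let $z$ belong to the group generated by $f(\CA)$. Put $G_N:=\sum_{n\leq N}H_n$, and let $\mathcal N_N$ be the number of visits to $z$ at times $1,\dots,N$.

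We have $z\in\Gamma_n$ for all $n$ in some residue class modulo $h$. For large such $n$, Theorem \ref{llt} gives $p_n^x(z)\geq cH_n$. Consecutive values of $H_n$ are comparable by \eqref{potter}. Therefore, for large $N$,
\[
\EE_x\mathcal N_N\geq cG_N,\qquad\EE_x\mathcal N_N^2\leq\EE_x\mathcal N_N\,\Big(1+2\sum_{n\leq N}\sup_yp_n^y(0)\Big)\leq CG_N^2,
\]
with constants independent of $x$ and $z$. The Paley--Zygmund inequality yields $\PP_x(\mathcal N_\infty=\infty)\geq c$ for all $x$ and $z$. By the Markov property, $\PP_x(\mathcal N_\infty=\infty\mid\CF_k)\geq c$ for all $k$. Lévy's zero-one law then forces $\PP_x(\mathcal N_\infty=\infty)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{polya}]
By \eqref{potter}, $H_n=n^{-d/2+o(1)}$. This settles the case $d\neq2$. For $d=2$, relation \eqref{doubling} gives
\[
2^JH_{2^J}=\exp\Big(O\Big(1+\sum_{j\leq J}\bar\eps_j\Big)\Big).
\]
Since $\eps_j\leq C2^{j/2}v_{2^j-1}$ and $v$ is non-increasing, \eqref{planar} implies
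\[
\sum_{j\leq J}\bar\eps_j\leq C\sum_{j\leq J}\eps_j\leq C+C\sum_{1\leq k<2^J}\frac{v_k}{\sqrt k}=o(\log J).
\]
Thus $2^JH_{2^J}=J^{o(1)}$, and $\sum H_n=\infty$.
\end{proof}

\section{Proofs of Section \ref{secsharp}}\label{proofsharp}

\begin{proof}[Proof of Theorem \ref{sharp}, first point]
We construct a kernel on $\{-1,0,1\}$ and use one copy of it for each coordinate.

The idea is as follows. At each scale $k$, a controller issues a velocity command $\pm\rho_k$. It broadcasts the sign by biasing the letters by an amount of order $n_k^{-1/2}$, where $n_k$ is its time scale. The controller one level below reads this bias and makes the walk obey. A remote past can thus steer the walk while having little direct influence on any single step. Each controller is a saturated integrator, as used in control theory.

\smallskip\noindent{\bf Step 1: the kernel.} Choose a large integer $Q$, and then a large integer $n_0$. Put $\Lambda:=Q^{d+2}$ and, for $k\geq0$,
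\[
n_k:=n_0\Lambda^k,\qquad\delta_k:=\frac{\Lambda^{-k/2}}{10},\qquad R_k:=\frac{n_0Q^k}{40},\qquad\rho_k:=\frac{4R_k}{n_k}.
\]
Note that $\rho_0=\delta_0$ and that $\rho_k/\delta_k$ is decreasing. Let $\phi_k(a):=a$ for even $k$ and $\phi_k(a):=1-3a^2/2$ for odd $k$. Below, $j\equiv k$ means that $j$ and $k$ have the same parity.

We shall define signs $b_k(t)\in\{-1,1\}$ as functions of the letters before time $t$. Given these, set $\beta_k(t):=\sum_{j\equiv k}\delta_jb_j(t)$, so that $|\beta_k(t)|\leq1/5$. The letter $X_t$ equals $a$ with conditional probability
\begin{equation}\label{kernel}
\frac13\Big(1+\frac32\beta_0(t)\phi_0(a)+2\beta_1(t)\phi_1(a)\Big)\geq\frac1{10}.
\end{equation}
Under the uniform law, $\phi_0$ and $\phi_1$ are centered and orthogonal, with variances $2/3$ and $1/2$. Hence $\phi_k(X_t)$ has conditional mean $\beta_k(t)$.

Define the \emph{reading} of level $k$ and the \emph{input} of level $k$ by
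\[
r_k(t):=\frac{\rho_k}{\delta_k}\Big(\phi_k(X_t)-\sum_{j<k,\ j\equiv k}\delta_jb_j(t)\Big),\qquad y_k(t):=r_{k+1}(t)-X_t.
\]
The input $y_k$ involves only the signs $b_j$ with $j\leq k-1$. Let $\Pi_k$ be the projection of $\mathbb R$ onto $[-R_k,R_k]$, and consider the recursion
\begin{equation}\label{integrator}
Z_k(t)=\Pi_k\big[(1-1/n_{k+1})Z_k(t-1)+y_k(t)\big].
\end{equation}
It is a contraction, so a left-infinite sequence of letters determines a unique solution $Z_k$. Let $\tilde Z_k(t)$ be the value obtained by starting the recursion from $0$ at time $t-3n_{k+1}$. Then
\begin{equation}\label{trunc}
|Z_k(t)-\tilde Z_k(t)|\leq e^{-3}R_k<R_k/16.
\end{equation}
We set $b_k(t+1):=1$ if $\tilde Z_k(t)\geq0$, and $b_k(t+1):=-1$ otherwise.

This defines all the signs by induction on $k$. The sign $b_k(t)$ depends only on the last $3(n_{k+1}+\dots+n_1)\leq4n_{k+1}$ letters. The kernel \eqref{kernel} therefore satisfies
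\[
v_n\leq C\sum_{k:\,4n_{k+1}>n}\delta_k=O(n^{-1/2}).
\]
The product of $d$ copies satisfies (A1), (A2) and $v_n=O(n^{-1/2})$. It has stationary laws because it is continuous. Fix one of them, extended to times $t\in\ZZ$, and let $\CF_t$ now denote the whole past up to time $t$. In Steps 2 to 4 we consider a single coordinate.

\smallskip\noindent{\bf Step 2: the reading errors.} For a sequence $w$ and an integer interval $I$, let $\|w\|_I$ be the maximum of $|\sum_{t\in I'}w(t)|$ over the subintervals $I'$ of $I$. Put
\[
e_k:=r_k-\rho_kb_k,\qquad T_k(I):=\|r_{k+1}\|_I+\|e_k\|_I.
\]
The error $e_k(t)$ is the sum of two terms. The first is the martingale difference $(\rho_k/\delta_k)(\phi_k(X_t)-\beta_k(t))$, bounded by $2\rho_k/\delta_k$. The second comes from the levels $k+2,k+4,\dots$ and is bounded by $2\rho_k/\Lambda$.

Let $I=(t-n_k,t]$. The non-martingale terms contribute at most $n_k(2\rho_{k+1}+2\rho_k/\Lambda)\leq R_k/Q$ to $T_k(I)$. By the maximal Azuma--Hoeffding inequality, the contribution of the martingale terms has conditional sub-Gaussian tails at the scale
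\[
2\rho_k\sqrt{n_k}/\delta_k=80R_k/\sqrt{n_0}.
\]
Once $Q$ is fixed, we can thus choose $n_0$ so large that, for all $k$ and $t$,
\begin{equation}\label{noise}
\EE\big[\exp(2QT_k(I)/R_k)\mid\CF_{t-n_k}\big]\leq e^3.
\end{equation}

Define the \emph{disturbance} $W_k:=y_k+\rho_kb_k$. With the convention $y_{-1}:=r_0-X=0$, the definitions give
\begin{equation}\label{relay}
W_k=y_{k-1}+r_{k+1}-e_k\qquad(k\geq0).
\end{equation}

\smallskip\noindent{\bf Step 3: a pathwise bound.} Cut an interval $I$ of length $n_{k+1}$ into consecutive blocks $I_1,\dots,I_\Lambda$ of length $n_k$, and let $I_0$ be the block preceding $I_1$. Put $D_i:=\|W_k\|_{I_i}/R_k$ and $D_i^*:=D_i\mathbf 1_{\{D_i>1/8\}}$. We claim that
\begin{equation}\label{path}
\|y_k\|_I\leq R_k\Big(3+116\sum_{i=0}^\Lambda D_i^*\Big).
\end{equation}
We drop the index $k$ from $Z,W,y,b,R$ and $\rho$. Let $\hat Z(t)$ be the argument of $\Pi_k$ in \eqref{integrator}, and let $O(t):=\hat Z(t)-Z(t)$ be the overflow. Then
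\begin{equation}\label{balance}
y(t)=Z(t)-Z(t-1)+Z(t-1)/n_{k+1}+O(t).
\end{equation}
On any subinterval of $I$, the terms on the right other than $O(t)$ sum to at most $3R$ in absolute value.

Suppose that $D_{i-1}\leq1/8$ and $D_i\leq1/8$, and let $t\in I_i$. We show that $O(t)=0$. Let $s$ be the last time in $[t-n_k,t-1]$ at which $Z(s)\leq R/16$, or $s:=t-n_k$ if there is none. For $s<u<t$ we have $0<Z(u)\leq\hat Z(u)$, and $b(u+1)=1$ by \eqref{trunc}. Since $y=W-\rho b$,
\[
\hat Z(t)\leq\max(Z(s),0)+\rho-\rho(t-s-1)+\sum_{s<u\leq t}W(u).
\]
The last sum is at most $R/4$. If $Z(s)\leq R/16$, the right side is at most $R/16+\rho+R/4<R$. Otherwise $\rho(t-s)=4R$, and the right side is at most $R+2\rho-4R+R/4<R$. In the same way $\hat Z(t)>-R$, so $O(t)=0$.

For the remaining blocks, $D_{i-1}^*+D_i^*>1/8$. Using \eqref{balance} and $\|y\|_{I_i}\leq(D_i+4)R$, we get
\[
\|O\|_{I_i}\leq(D_i+7)R\leq58(D_{i-1}^*+D_i^*)R.
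\]
Summing over the blocks proves \eqref{path}.

\smallskip\noindent{\bf Step 4: induction on the scale.} We prove that, for every $k$ and every $I=(t-n_k,t]$,
\begin{equation}\label{induction}
\EE\big[\exp(Q\|W_k\|_I/R_k)\mid\CF_{t-2n_k}\big]\leq e^5.
\end{equation}
For $k=0$ this follows from \eqref{relay} and \eqref{noise}. Assume it for $k$, and let $I=(t-n_{k+1},t]$. By \eqref{relay}, \eqref{path} and $R_{k+1}=QR_k$,
\[
\frac{Q\|W_{k+1}\|_I}{R_{k+1}}\leq3+\frac{QT_{k+1}(I)}{R_{k+1}}+116\sum_{i\ {\rm even}}D_i^*+116\sum_{i\ {\rm odd}}D_i^*.
\]
Given the past up to time $n_k$ before the start of $I_i$, the induction hypothesis bounds the conditional expectation of $\exp(464D_i^*)$ by $1+e^{5-(Q-464)/8}$. We condition successively along the blocks of one parity. For either of the two sums this gives
\[
\EE\Big[\exp\Big(464\sum D_i^*\Big)\Bigm|\CF_{t-2n_{k+1}}\Big]\leq\big(1+e^{5-(Q-464)/8}\big)^{\Lambda+1}\leq e,
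\]
provided that $Q$ is large, because $\Lambda=Q^{d+2}$. Hölder's inequality with exponents $2,4,4$ and \eqref{noise} now bound the left side of \eqref{induction} at level $k+1$ by $e^3e^{3/2}e^{1/4}e^{1/4}=e^5$.

\smallskip\noindent{\bf Step 5: recurrence.} Each coordinate satisfies $X=r_{k+1}-W_k+\rho_kb_k$. By \eqref{noise} and \eqref{induction}, all the moments of $\max_{t\leq n_k}|S_t|/R_k$ are therefore bounded in $k$. Since $R_k$ is a constant multiple of $n_k^{1/(d+2)}$, this gives the stated bound on the displacement.

We conclude with the range argument of Kesten, Spitzer and Whitman \cite[\S4]{Spitzer}. Let $\mathcal R_n$ be the number of distinct points among $S_1,\dots,S_n$. It is at least the number of $t\in\{1,\dots,n\}$ such that $S_t$ is never visited after time $t$. By stationarity,
\[
n_k\,\PP(S_t\neq0\mbox{ for all }t\geq1)\leq\EE\mathcal R_{n_k}\leq CR_k^d=o(n_k).
\]
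So the walk returns to the origin almost surely. By stationarity again, almost surely every visit to a site is followed by another one. The origin is thus visited infinitely often.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}, second point]
The two coordinates are independent copies of the following walk, whose letters are its steps in $\{\pm1,\pm2\}$. Given the past, the modulus $|X_t|$ is uniform on $\{1,2\}$. Write $w_t:=2|X_t|-3\in\{-1,1\}$. The sign of $X_t$ is conditionally independent of $|X_t|$, with conditional mean
\[
\frac15\sum_{k\geq1}2^{-k/2}k^{-a}\operatorname{sign}\big(w_{t-1}+\dots+w_{t-2^k+1}\big).
\]
This mean lies in $[-1/2,1/2]$. Assumption \ref{A} holds, with $v_n=O(n^{-1/2}(\log n)^{-a})$. Under the stationary law the $w_t$ are independent fair signs. Each window has odd length, so $m=0$.

Consider one coordinate, and expand $\EE_\mu[S_n\sum_{s\leq n}w_s]$ over the times $t,s$ and the levels $k$. The terms with $s\geq t$ vanish and all the others are non-negative. Keep only those with $t>n/2$ and $2^k\leq n/2$, for which the window lies inside $\{1,\dots,n\}$. Since $\EE|w_1+\dots+w_l|\geq c\sqrt l$, we obtain for large $n$
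\[
\EE_\mu\Big[S_n\sum_{s\leq n}w_s\Big]\geq cn\sum_{1\leq k\leq\log_2n-1}k^{-a}\geq cn(\log n)^{1-a}.
\]
By the Cauchy--Schwarz inequality, each coordinate has variance at least $cn(\log n)^{2-2a}$. Hence $H_n\leq Cn^{-1}(\log n)^{2a-2}$, which is summable because $a<1/2$. The walk is transient by Theorem \ref{type}.
\end{proof}

\end{document}
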